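\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sas}{S$\alpha$S}
\newcommand{\Ca}{C_\alpha^{1/\alpha}}

\begin{document}

\title[Maximal moments of all orders]{Maximal Moments of All Orders and Two-Sided Moduli of Continuity for Stable Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the maximum modulus of a stationary symmetric $\alpha$-stable random field on a cube of side $n$, and let $b_n$ be the $L^\alpha$ norm of the maximum of its kernels. We bound the moments of $M_n$ in terms of $b_n$ with no assumption on the generating action. When $b_n\to\infty$, the bounds cover every order $\beta\in(-\infty,\alpha)$, and for positive orders their asymptotic constants are best possible. The main tool is a reverse \v Sid\'ak inequality for stable vectors. It also yields a Fr\'echet approximation that is uniform in the level, an almost sure form of the transition between short and long memory, and a lower bound for the uniform modulus of continuity of self-similar stable fields. We also give an optimal integral test for upper bounds on this modulus.
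\end{abstract}

\maketitle

\section{Introduction}

A real random field is \emph{symmetric $\alpha$-stable} (\sas) when all finite linear combinations of its values have \sas\ laws. Throughout, $0<\alpha<2$. We write such a field as $Y(t)=\int_Ef_t\,d\Lambda$, where $\Lambda$ is an \sas\ random measure with $\sigma$-finite control measure $\mu$, normalized by $\E\exp(i\int f\,d\Lambda)=\exp(-\|f\|_\alpha^\alpha)$. For a nonzero stationary field on $\Z^d$ and $Q_n=\{0,\dots,n-1\}^d$, put
\[
\sigma=\|f_0\|_\alpha,\qquad M_n=\max_{t\in Q_n}|Y(t)|,\qquad b_n=\Big\|\max_{t\in Q_n}|f_t|\Big\|_\alpha .
\]
The limit $\tilde c=\lim n^{-d/\alpha}b_n$ exists. It vanishes exactly when the nonsingular action generating the field is conservative (Samorodnitsky 2004; Roy and Samorodnitsky 2008).

Xiao (2010) asked for sharp estimates of the moments of $M_n$. The main theorem on this question of Panigrahi, Roy and Xiao (2021), cited below as [PRX], is
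\begin{equation}\label{prx}
n^{-d\beta/\alpha}\,\E M_n^\beta\longrightarrow C_\alpha^{\beta/\alpha}\,\Gamma(1-\beta/\alpha)\,\tilde c^{\,\beta},\qquad 0<\beta<\alpha,
\end{equation}
where $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. For conservative actions this gives no rate. If $c_1n^{\theta_1}\le b_n^\alpha\le c_2n^{\theta_2}$ with $\theta_1>0$, they prove $\E M_n^\beta=O(n^{\theta_2\beta/\alpha})$. When $\theta_1=\theta_2$, they call this exponent the \emph{weak effective dimension}. From these estimates they derive upper bounds for moduli of continuity.

We extend \eqref{prx} in three ways. First, we remove the growth assumptions and find the best constants. Let $\Gamma_j$ be the arrival times of a unit rate Poisson process, and let $S_k=\sum_{j\le k}\Gamma_j^{-1/\alpha}$. If $b_n\to\infty$, the moments of $M_n/(\Ca b_n)$ lie asymptotically between those of $S_1$ and those of $S_k$, where $k$ is roughly $d\log n/(\alpha\log b_n)$. Both extremes occur. Second, these bounds hold for all negative orders too. Third, the constant in \eqref{prx} governs the whole distribution of $M_n$ and its almost sure lower envelope. For every stationary field,
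\[
\lim_{n,x\to\infty}\frac{-\log\P(M_n\le x)}{n^dx^{-\alpha}}=C_\alpha\tilde c^{\,\alpha}
=\liminf_{n\to\infty}\frac{M_n^\alpha\log\log n}{n^d}\quad\text{a.s.},
\]
with no relation imposed between $n$ and $x$.

Section \ref{s2} collects tools and reviews earlier work. The results on maxima are stated in Section \ref{s3} and applied to path properties in Section \ref{s4}. Section \ref{s5} contains the extremal examples, and Section \ref{s6} the remaining proofs.

The letters $c,K$ denote positive finite constants that may change between occurrences. We write $|y|_\infty$ for the maximum norm, and $\|Z\|_\beta=(\E|Z|^\beta)^{1/\beta}$ for a random variable $Z$ and any real $\beta\ne0$.

\section{Preliminaries}\label{s2}

\subsection{A conditionally Gaussian series}
Let $\Pi$ be a Poisson process on $E\times(0,\infty)$ with intensity $\mu(ds)\,dr$. We denote a point $(s,r)$ by its associated vector
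\[
z=(z_t)_t,\qquad z_t=c_\alpha r^{-1/\alpha}f_t(s),\qquad c_\alpha=(C_\alpha/\E|g|^\alpha)^{1/\alpha},
\]
where $g$ is standard normal. With independent standard normal marks $g_z$, we may take
\begin{equation}\label{series}
Y(t)=\sum_{z\in\Pi}g_zz_t;
\end{equation}
see Samorodnitsky and Taqqu (1994, Chapter 3). For fixed $t$, the ordered values $|z_t|$ are distributed as $(c_\alpha\|f_t\|_\alpha\Gamma_j^{-1/\alpha})_j$. The \emph{jumps} $g_zz$ form a Poisson process whose intensity $\nu$ is the L\'evy measure of the field. If $p\ge0$ satisfies $p(ay)=|a|p(y)$, then
\begin{equation}\label{levy}
\nu\{y:p(y)>u\}=C_\alpha u^{-\alpha}\int_Ep(f_\cdot(s))^\alpha\,\mu(ds).
\end{equation}
For a finite index set (loc.\ cit., Section 4.4),
\begin{equation}\label{tail}
\lim_{u\to\infty}u^\alpha\,\P\big(\max_t|Y(t)|>u\big)=C_\alpha\big\|\max_t|f_t|\big\|_\alpha^\alpha .
\end{equation}

We use three classical inequalities. Here $(G,\xi)$ is a centered Gaussian vector, $\xi$ is real, and $C$ is a symmetric convex set.
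\begin{itemize}
\item Anderson (1955): $\P(G+y\in C)\le\P(G\in C)$ for all $y$.
\item Khatri (1967), \v Sid\'ak (1967): $\P(G\in C,|\xi|\le u)\ge\P(G\in C)\P(|\xi|\le u)$.
\item Harris--FKG (Last and Penrose 2017, Theorem 20.4): two bounded increasing functions of a Poisson process are nonnegatively correlated.
\end{itemize}

With independent standard normal $g_j$, define
\[
L_k=\sum_{j\le k}j^{-1/\alpha},\qquad R_k=c_\alpha\sum_{j>k}g_j\Gamma_j^{-1/\alpha},\qquad V=c_\alpha^2\sum_{j\ge1}\Gamma_j^{-2/\alpha}.
\]
Thus $R_0$ is a standard \sas\ variable, and $L_k\ge k^{1-1/\alpha}$ for $k\ge1$. Let $W$ be a positive variable with $\P(W\ge w)=\E e^{-w^2/(2V)}$ for $w\ge0$.

Since $\P(\Gamma_j\le\gamma)\le(e\gamma/j)^j$, we have
\begin{equation}\label{gam}
\P\big(\sup_{j\ge l}j/\Gamma_j>w\big)\le K_lw^{-l}\qquad(w>0).
\end{equation}
Also $\sup_j\Gamma_j/j$ has all moments, by Doob's inequality for reversed martingales. The ratio $S_k/L_k$ lies between the infimum and the supremum of $(j/\Gamma_j)^{1/\alpha}$. Hence, for each nonzero $\beta<\alpha$,
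\begin{equation}\label{ui}
\{(S_k/L_k)^\beta\}_{k\ge1}\text{ is uniformly integrable, and }\|S_k\|_\beta\asymp L_k.
\end{equation}
As $k\to\infty$, it follows that $\|S_k\|_\beta\sim L_k$ if $\alpha\ge1$, and $\|S_k\|_\beta\to\|S_\infty\|_\beta<\infty$ if $\alpha<1$.

\subsection{Earlier work on maxima of stable fields}
For $0<\beta<\alpha$, Marcus (1984) showed that $\|M_n\|_\beta/b_n$ is bounded below. He bounded it above by a multiple of $1$, $\log\log n$ or $(\log n)^{1-1/\alpha}$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

Samorodnitsky (2004) and Roy and Samorodnitsky (2008) proved Fr\'echet limit theorems for $M_n/b_n$, in particular when $b_n^\alpha\gg n^{d/2}$. They separate the largest terms of a series representation from the rest, and we do the same. For fields driven by null recurrent Markov chains, Samorodnitsky and Wang (2019) found that several terms contribute to the limit below this threshold. Large deviations were studied by Fasen and Roy (2016). The lower envelope of independent maxima is due to Barndorff-Nielsen (1961).

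For general stable processes, Talagrand (1988) gave a metric lower bound for the supremum. Bednorz and Martynek (2022) proved a decomposition theorem for infinitely divisible processes. Their positive parts are treated by Bednorz, Martynek and Meller (2022), following Park and Pham (2024). These results hold up to constant factors and do not use $b_n$ as the parameter.

\subsection{Contributions of this paper}
The central step is inequality \eqref{rev} below. \v Sid\'ak's inequality bounds the distribution function of the maximum of $N$ stable variables from below by that of $N$ independent ones. Inequality \eqref{rev} goes the other way, with a multiple of $(b_n/\sigma)^\alpha$ in place of $N$, and its constant is exact at high levels.

The matching inequality \eqref{sid} is a trimmed form of \v Sid\'ak's inequality. Its untrimmed case is known; see Samorodnitsky (1998). The Gaussian step in Lemma \ref{shift} is the standard estimate for shifted balls; see Kuelbs, Li and Linde (1994).

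\section{Maximal Moments of Stationary \sas\ Random Fields}\label{s3}

The following is the main result.

\begin{thm}\label{main}
Let $\{Y(t)\}_{t\in\Z^d}$ be a nonzero stationary \sas\ field.
\begin{enumerate}
\item For $0<\beta<\alpha$ there is $K=K(\alpha,\beta)$ such that, for all $n$,
\[
K^{-1}b_n\le\|M_n\|_\beta\le Kb_nL_k,\qquad k=1+\Big\lfloor\frac{d\log n}{\log(2b_n^\alpha/\sigma^\alpha)}\Big\rfloor .
\]
\item Let $k_n\ge1$ be integers with $n^{d/(k_n+1)}=o(b_n^\alpha)$. Then, for every nonzero $\beta\in(-\infty,\alpha)$,
\begin{equation}\label{sand}
(1-o(1))\,\|S_1\|_\beta\le\frac{\|M_n\|_\beta}{\Ca b_n}\le(1+o(1))\,\|S_{k_n}\|_\beta .
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}\label{cases}
Suitable $k_n$ exist whenever $b_n\to\infty$. The main cases are as follows.

(a) If $b_n^\alpha\gg n^{d/2}$, take $k_n=1$. Then
\[
\E M_n^\beta\sim C_\alpha^{\beta/\alpha}\,\Gamma(1-\beta/\alpha)\,b_n^\beta\qquad\text{for all }\beta<\alpha.
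\]

(b) If $b_n^\alpha\ge cn^\theta$ with $\theta>0$, take $k_n=\lfloor d/\theta\rfloor$.

(c) If $b_n\to\infty$ and $\kappa_n=d\log n/(\alpha\log b_n)\to\infty$, take $k_n=\lfloor(1+\epsilon)\kappa_n\rfloor$ and let $\epsilon\to0$. The upper bound in \eqref{sand} becomes $1+o(1)$ times
\[
\|S_\infty\|_\beta\ \ (\alpha<1),\qquad\log\kappa_n\ \ (\alpha=1),\qquad\frac{\alpha}{\alpha-1}\kappa_n^{1-1/\alpha}\ \ (\alpha>1).
\]
The remaining case, where $b_n$ is bounded, is covered by Proposition \ref{bdd}.

Part (1) and case (a) together contain \eqref{prx} and Theorem 3.3 of [PRX], the latter without its lower bound on $b_n$. Their Theorem 3.5 also follows, because $n^d$ enters our proof only as the number of distinct variables. Indeed, if the action has kernel $\mathcal K$ of rank $d-p$, the cocycle identity gives $f_{t+2u}=f_t$ for $u\in\mathcal K$. So $n^d$ may be replaced by $Kn^p$.
\end{remark}

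The next theorem shows that neither the thresholds nor the constants in \eqref{sand} can be improved.

\begin{thm}\label{sharp}
Let $0<\beta<\alpha$.
\begin{enumerate}
\item Let $a_n\to\infty$, and let $k_n\ge1$ be integers with $a_n^\alpha=o(n^{d/k_n})$. There is a stationary \sas\ field such that, along a subsequence,
\[
b_n\sim a_n\quad\text{and}\quad\|M_n\|_\beta\ge(1-o(1))\,\Ca b_n\|S_{k_n}\|_\beta .
\]
There is another for which, along a subsequence, $b_n\sim a_n$ and $\|M_n\|_\beta\sim\Ca b_n\|S_1\|_\beta$.
\item Let $\theta>0$, let $k$ be an integer with $1\le k<d/\theta$, and let $\epsilon>0$. There is a stationary \sas\ field with $b_n^\alpha\asymp n^\theta$ and
\[
\limsup_{n\to\infty}\frac{\|M_n\|_\beta}{\Ca b_n}\ge(1-\epsilon)\|S_k\|_\beta .
\]
\end{enumerate}
\end{thm}

In particular, the constants in Remark \ref{cases}(c) are best possible. Among fields of weak effective dimension $\theta$, the best upper constant is $\|S_{\lfloor d/\theta\rfloor}\|_\beta$, except possibly when $d/\theta\in\{2,3,\dots\}$. At those values we only locate it between $\|S_{d/\theta-1}\|_\beta$ and $\|S_{d/\theta}\|_\beta$.

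Theorem \ref{main} rests on the following inequalities, which do not need stationarity.

\begin{thm}\label{ineq}
Let $Y(t)=\int f_t\,d\Lambda$, $t\in T$, with $|T|=N<\infty$ and $\|f_t\|_\alpha\le\sigma$. Put $M=\max_t|Y(t)|$ and $b=\|\max_t|f_t|\|_\alpha$. The constants $c,K$ below depend only on $\alpha$.
\begin{enumerate}
\item For all $x>0$,
\begin{equation}\label{rev}
\begin{split}
-\log\P(M\le x)&\ge C_\alpha b^\alpha\int_0^1\E\,(x+\tau^{1/\alpha}\sigma W)^{-\alpha}\,d\tau\\
&\ge c\,(b/\sigma)^\alpha\log\big(1+(\sigma/x)^\alpha\big).
\end{split}
\end{equation}
\item For all integers $k\ge0$ and all $v\ge0$, $u>0$,
\begin{gather}
\P(M\le v+u)\ge\P(\Ca bS_k\le v)\;\P(\sigma|R_k|\le u)^N,\label{sid}\\
\P(|R_k|>u)\le\big(K(k+1)^{\alpha-1}u^{-\alpha}\big)^{k+1}.\label{trim}
\end{gather}
\item In \eqref{series}, let $A_k$ be the sum of the $k$ largest values of $|g_zz|_\infty$, where $k\ge1$. Then $A_k$ is distributed as $\Ca bS_k$, and $M\le A_k+\rho_k$ for a variable $\rho_k\ge0$ with $\P(\rho_k>u)\le N\,\P(\sigma|R_k|>u)$. For $0<\beta<\alpha$,
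\begin{equation}\label{rho}
\|\rho_k\|_\beta\le K(\alpha,\beta)\,\sigma\,N^{1/(\alpha(k+1))}\,k^{1-1/\alpha}.
\end{equation}
\end{enumerate}
\end{thm}

They also give the distributional and almost sure forms of \eqref{prx}.

\begin{thm}\label{dich}
Let $\{Y(t)\}_{t\in\Z^d}$ be a nonzero stationary \sas\ field.
\begin{enumerate}
\item For $\epsilon>0$ there is $K=K(\alpha,\epsilon)$ such that, for all $n$ and all $x\ge K\sigma$,
\[
(1-\epsilon)\frac{C_\alpha b_n^\alpha}{x^\alpha}\le-\log\P(M_n\le x)\le(1+\epsilon)\frac{C_\alpha b_n^\alpha}{x^\alpha}+Kn^d\Big(\frac\sigma x\Big)^{2\alpha}.
\]
In particular, $-x^\alpha n^{-d}\log\P(M_n\le x)\to C_\alpha\tilde c^{\,\alpha}$ as $\min(n,x)\to\infty$.
\item If the action is not conservative, then $-\log\P(M_n\le x)\asymp n^d\log(1+x^{-\alpha})$ uniformly in $n\ge1$ and $x>0$. If it is conservative, then $-\log\P(M_n\le x)=o(n^d)$ for every fixed $x>0$.
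\item Almost surely,
\[
\liminf_{n\to\infty}n^{-d/\alpha}(\log\log n)^{1/\alpha}M_n=\Ca\,\tilde c .
\]
\end{enumerate}
\end{thm}

\section{Uniform Modulus of Continuity}\label{s4}

Let $\{X(t)\}_{t\in\R^d}$ be a nonzero $H$-self-similar \sas\ field with stationary increments, where $H>0$. For $v\in\{-1,0,1\}^d$, the field $\{X(t+v)-X(t)\}_{t\in\Z^d}$ is stationary and has its own sequence $b_n^{(v)}$. In this section $b_n=\max_vb_n^{(v)}$, and
\[
\omega(h)=\sup\{|X(t)-X(s)|:t\in[0,1]^d,\ |s-t|_\infty\le h\}.
\]
Call $\psi$ \emph{regular} if it is positive, nondecreasing, and satisfies $\psi(2r)\le K\psi(r)$.

\begin{thm}\label{mod}
\begin{enumerate}
\item Suppose $b_n\le a(n)$, where $a$ is nondecreasing and $a(r)r^{-H'}$ is nonincreasing for some $H'<H$. Let $\psi$ be regular with $\sum_m\psi(m)^{-\alpha}<\infty$. Then $X$ has a version for which, almost surely,
\[
\omega(h)=o\big(h^Ha(1/h)\,\psi(\log1/h)\big)\qquad(h\to0).
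\]
\item If $b_n^\alpha\ge c\log\log n$ for large $n$, then almost surely
\[
\liminf_{h\to0}\frac{\omega(h)\,(\log\log1/h)^{1/\alpha}}{h^Hb_{\lfloor1/h\rfloor}}>0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Delta_m$ be the largest value of $|X(t+2^{-m}v)-X(t)|$ over $t\in2^{-m}\Z^d\cap[-1,2]^d$ and $v\in\{-1,0,1\}^d$. This is a maximum of at most $K2^{md}$ variables. By self-similarity and stationarity of the increments, its parameters $\sigma$ and $b$ are at most $Ke_m$, where $e_m=2^{-mH}a(2^m)$. Theorem \ref{ineq}(3) with $k=m$ and \eqref{trim} give, for fixed $\delta>0$,
\[
\P\big(\Delta_m>\delta e_m\psi(m)\big)\le\P\big(S_m>c\psi(m)\big)+K2^{md}\big(Km^{\alpha-1}\psi(m)^{-\alpha}\big)^{m+1}.
\]
Monotonicity and summability give $\psi(m)^\alpha\ge cm$. Since $\alpha<2$, the last term is summable.

For fixed $l$ we have $S_m\le lS_1+L_m\sup_{j\ge l}(j/\Gamma_j)^{1/\alpha}$. By \eqref{gam}, the first term is therefore at most
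\[
K\psi(m)^{-\alpha}+K(L_m/\psi(m))^{\alpha l}.
\]
As $L_m/\psi(m)\le Km^{-c}$, this is summable for large $l$. The Borel--Cantelli lemma gives $\Delta_m=o(e_m\psi(m))$ almost surely.

For dyadic $s,t\in[-1,2]^d$ with $|s-t|_\infty\le2^{-m}$, rounding down to successive grids gives
\[
|X(s)-X(t)|\le2\sum_{j\ge m}\Delta_j=o(e_m\psi(m)),
\]
by the assumptions on $a$ and $\psi$. The field is continuous in probability, so its continuous extension from the dyadic points is the required version.

(2) Put $D=(b_{2^m}/b_1)^\alpha$, so that $D\ge c_0\log m$ for large $m$. Apply \eqref{rev} to the increments on the grid of mesh $2^{-m}$, in a direction $v$ attaining $b_{2^m}$. This gives
\[
\P\Big(\omega(2^{-m})\le2^{-mH}b_{2^m}(\delta/\log m)^{1/\alpha}\Big)\le\exp\Big(-cD\log\Big(1+\frac{\log m}{\delta D}\Big)\Big).
\]
The right side decreases in $D$, so it is at most $m^{-2}$ when $\delta$ is small. The Borel--Cantelli lemma and the monotonicity of $\omega$ and $b_n$ finish the proof.
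\end{proof}

\begin{remark}
Theorem 4.1 of [PRX] corresponds to $a(n)=Kn^{\theta/\alpha}$ with $\theta>0$, and $\psi(r)=r^{1/\gamma}$ with $\gamma<\alpha$. Part (1) also allows bounded $b_n$. In that case it gives, for every field, the logarithmic power $1/\alpha+\epsilon$ that Ayache and Xiao (2023) obtained for harmonizable fractional stable motion.

If $b_n^\alpha\asymp n^\theta$ with $0<\theta<\alpha H$, the two parts together show that the exponent $H-\theta/\alpha$ in [PRX] is exact. The summability condition is optimal by Proposition \ref{test}. We do not claim optimality of the iterated logarithm in part (2).
\end{remark}

\section{Examples}\label{s5}

\subsection{Sparse kernels: proof of Theorem \ref{sharp}}
Let $h=(h_t)_{t\in\Z^d}$ be a stationary $\{0,\pm1\}$-valued field with the same law as $-h$, and let $q=\P(h_0\ne0)$. If $h^1,h^2,\dots$ are independent copies of $h$, then
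\[
Z(t)=\Ca\sum_{j\ge1}\Gamma_j^{-1/\alpha}h_t^j
\]
is the stationary \sas\ field with kernel $h$. It has $\sigma^\alpha=q$ and $b_n^\alpha=\P(h\not\equiv0\text{ on }Q_n)$. When the $h_t$ are independent, we denote it by $Z_q$.

Let $\mathcal A$ be the event that $h_t^1=\dots=h_t^k=1$ for some $t\in Q_n$, and let $t^*$ be the first such site. On $\mathcal A$,
\[
C_\alpha^{-1/\alpha}Z(t^*)=S_k+\sum_{j>k}\Gamma_j^{-1/\alpha}h^j_{t^*}.
\]
Given $(\Gamma_j)$ and $h^1,\dots,h^k$, the last sum is centered with variance $q\sum_{j>k}\Gamma_j^{-2/\alpha}$.

Suppose now that $Y=aZ+Y'$, where $Y'$ is an independent stationary \sas\ field of bounded scale. Then $Y'(t^*)$ has the law of $Y'(0)$. The event $\mathcal A$ is independent of $(\Gamma_j)$. Since $M_n\ge Y(t^*)$ on $\mathcal A$, \eqref{ui} gives
\begin{equation}\label{align}
\E M_n^\beta\ge(\P(\mathcal A)-o(1))\,(\Ca a)^\beta\,\E S_k^\beta
\end{equation}
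as $a\to\infty$ and $q\to0$. The same holds when $Y'=0$ and $k\to\infty$. We also use that $b_n^\alpha$ is additive over independent summands.

\emph{Part (1).} Put $n_0=1$. Given $n_{i-1}$, let $\sigma_i^\alpha=2^{-i}n_{i-1}^{-d}$. Choose $n_i>n_{i-1}$ so large that, with $q_i=(\sigma_i/a_{n_i})^\alpha$,
\[
q_i\le1/i,\qquad n_i^{d/k_{n_i}}q_i\ge2i,\qquad a_{n_i}^\alpha\ge i\sum_{1\le j<i}a_{n_j}^\alpha .
\]
Let $Y=\sum_{i\ge1}a_{n_i}Z_{q_i}$, with independent summands.

At $n=n_i$, the $i$th summand contributes $(1-o(1))a_n^\alpha$ to $b_n^\alpha$. The earlier ones contribute $o(a_n^\alpha)$, and the later ones at most $n^d\sum_{j>i}\sigma_j^\alpha\le1$. Thus $b_n\sim a_n$. For the $i$th summand and $k=k_n$,
\[
\P(\mathcal A)=1-\big(1-(q_i/2)^k\big)^{n^d}\ge1-e^{-i}.
\]
So \eqref{align} gives the first assertion.

For the second assertion, let the $i$th summand instead have period $p_i=\lceil(a_{n_i}/\sigma_i)^{\alpha/d}\rceil$ in each coordinate, with independent \sas\ values of scale $\sigma_i$ on $Q_{p_i}$. For large $n_i$ we have $i\le p_i\le n_i$. Each earlier summand takes finitely many values, so we can choose $n_i$ to make their total contributions to $b_{n_i}$ and $\|M_{n_i}\|_\beta$ at most $a_{n_i}/i$. The later summands contribute $O(1)$, by a union bound. What remains is a maximum of $p_i^d$ independent variables, to which Remark \ref{cases}(a) applies.

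\emph{Part (2).} Choose $\theta<\theta'<d/k$ and put $p=2^{-\theta'}$. Let $Z^{(m)}$ be the field with kernel
\[
h_t=\varepsilon_t\prod_{l=0}^{m-1}\eta_{l,\lfloor(t+U)/2^l\rfloor}.
\]
Here the $\varepsilon_t$ are symmetric signs, the $\eta$'s are Bernoulli$(p)$, the shift $U$ is uniform on $Q_{2^m}$, and all are independent. If $n\le2^l$, a translate of $Q_n$ meets at most $2^d$ dyadic cubes of side $2^l$. Hence
\begin{equation}\label{cantor}
b_n(Z^{(m)})^\alpha\le\min\{1,K(n/2^m)^{\theta'}\}.
\end{equation}

Given $U$, and for $|s-t|_\infty<2^m$, counting the factors shared by $h_s$ and $h_t$ gives
\[
\P(h_t=1\mid U)=p^m/2,\qquad\P(h_s=h_t=1\mid U)\le p^{2m}\Big(\frac{2^m}{1+|s-t|_\infty}\Big)^{\theta'}.
\]
Condition on the shifts of $h^1,\dots,h^k$. Let $\mathcal N$ count the sites of a cube of side $2^m$ at which all $k$ fields equal $1$. Since $k\theta'<d$, we get $\E\mathcal N^2\le K(\E\mathcal N)^2$. Thus $\P(\mathcal N>0)\ge c$, uniformly in $m$ and the shifts. Cubes at distance at least $2^m$ are conditionally independent. So, given $\delta>0$, there is an integer $J$ such that $\P(\mathcal A)\ge1-\delta$ for $n=J2^m$ and every $m$.

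Let $Y=\sum_{m\in m_0\mathbb N}2^{m\theta/\alpha}Z^{(m)}$, with independent summands. Estimate \eqref{cantor} and the bound $\P(\mathcal N>0)\ge c$ give $b_n^\alpha\asymp n^\theta$. At $n=J2^m$ with $m\in m_0\mathbb N$,
\[
2^{-m\theta}b_n^\alpha\le1+\sum_{i\ge1}2^{-im_0\theta}+KJ^{\theta'}\sum_{i\ge1}2^{-im_0(\theta'-\theta)}\le1+\delta,
\]
provided $m_0$ is large. Apply \eqref{align} as $m\to\infty$, with $\delta$ small. \qed

\subsection{Fields with bounded $b_n$}

\begin{propn}\label{bdd}
Suppose $b_n\uparrow b<\infty$. Let $q=(\sigma/b)^\alpha$ and $0<\beta<\alpha$. Then $\|M_n\|_\beta\le(1+o(1))\Ca b\,\ell_n$, where
\[
\ell_n=\begin{cases}
\|S_\infty\|_\beta,&\alpha<1,\\
\log\log n,&\alpha=1,\\
\frac\alpha{\alpha-1}\big((\alpha-1)\kappa\big)^{1/\alpha}(d\log n)^{1-1/\alpha},&\alpha>1,
\end{cases}
\]
and $\kappa=\int_0^\infty\log\big(1-q+q\cosh(r^{-1/\alpha})\big)\,dr$. Asymptotic equality holds for the field $bZ_q$.
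\end{propn}

\begin{proof}
Let $\alpha\le1$. The bound follows from Theorem \ref{ineq}(3) with $k=\lceil d\log n\rceil$. Equality follows from \eqref{align} with $k=\lfloor c\log n\rfloor$ and $c$ small.

Let $\alpha>1$ and $F=\sup_{t\ge0}|f_t|$. The LePage series with sampling density $(F/b)^\alpha$ gives, for $t\ge0$,
\[
Y(t)=\Ca b\,\xi_t,\qquad\xi_t=\sum_j\Gamma_j^{-1/\alpha}h_t^j,
\]
where the $h^j$ are i.i.d.\ and symmetric, $|h_t^j|\le1$, and $\E|h_t^j|^\alpha=q$. For $|h|\le1$ we have $\cosh(sh)\le1+|h|^\alpha(\cosh s-1)$. Therefore, almost surely as $s\to\infty$,
\begin{equation}\label{mgf}
\log\E(e^{s\xi_t}\mid\Gamma)\le\sum_j\log\big(1-q+q\cosh(s\Gamma_j^{-1/\alpha})\big)\sim\kappa s^\alpha .
\end{equation}
The last step uses $\Gamma_j\sim j$ and comparison with an integral; any finite number of terms contributes only $O(s)$.

Take $s^\alpha=d\log n/((\alpha-1)\kappa)$, so that $\ell_n=\alpha\kappa s^{\alpha-1}$. By a union bound, $\P(\max_{Q_n}|\xi_t|>ws^{\alpha-1})\to0$ for $w>\alpha\kappa$. Theorem \ref{main}(1), applied with a larger $\beta$, gives uniform integrability. This proves the bound.

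For $bZ_q$ the inequality in \eqref{mgf} is an equality, and the $\xi_t$ are independent given $\Gamma$. The G\"artner--Ellis theorem (Dembo and Zeitouni 1998, Theorem 2.3.6) gives, for $w>0$,
\[
\P(\xi_t>ws^{\alpha-1}\mid\Gamma)=e^{-s^\alpha(I(w)+o(1))},\qquad I(w)=\sup_u(uw-\kappa|u|^\alpha).
\]
For $w<\alpha\kappa$ we have $I(w)<(\alpha-1)\kappa$. So $n^d$ times this probability tends to infinity, which proves the matching lower bound.
\end{proof}

\subsection{A self-similar field for which the integral test is exact}

\begin{propn}\label{test}
Let $0<H<1$, $0\le\theta\le d$ and $\theta<\alpha H$. There is a field as in Section \ref{s4} with $b_n^\alpha\le Kn^\theta$ such that, for every regular $\psi$ with $\sum_m\psi(m)^{-\alpha}=\infty$,
\[
\limsup_{h\to0}\frac{\omega(h)}{h^{H-\theta/\alpha}\psi(\log1/h)}=\infty\quad\text{a.s.}
\]
\end{propn}

\begin{proof}
Let $\chi(t)=(1-2|t|_\infty)_+$. For $\theta<d$, put $G(t)=\sum_{j\in\Z^d}\zeta_j\chi(t-j-U)$, with $U$ uniform on $[0,1]^d$. Here the $\zeta_j$ are independent of each other and of $U$, with $\P(\zeta_j>w)=w^{-\alpha d/\theta}$ for $w\ge1$; if $\theta=0$, take $\zeta_j=1$. For $\theta=d$, put $G=\chi(\cdot-U)$ and let $U$ range over $\R^d$ with Lebesgue measure. In either case the measure $\pi$ governing $G$ is translation invariant.

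Define $X$ by the kernel $f_t(r,G)=r^H(G(t/r)-G(0))$ and the control measure $r^{-1}dr\,\pi(dG)$. This field is $H$-self-similar with stationary increments. For $\theta<d$, the expected maximum of $N$ copies of $\zeta_0^\alpha$ is of order $N^{\theta/d}$. For $\theta=d$, the values of $U$ for which $G$ meets a cube of side $L$ have measure of order $(1+L)^d$. Hence
\[
b_n^\alpha\le K\int_0^\infty r^{\alpha H}\min(1,r^{-\alpha})(1+n/r)^\theta\,\frac{dr}r\le Kn^\theta .
\]
By Theorem \ref{mod}, we may take $X$ continuous on $[-1,2]^d$.

Consider the countable family of variables
\[
\frac{X(t)-X(s)}{2^{-m(H-\theta/\alpha)}\psi(m)},\qquad m\ge1,\quad t\in[0,1]^d,\quad|s-t|_\infty\le2^{-m},\quad s,t\text{ dyadic}.
\]
Their scales are bounded. Let $F$ be the supremum of the absolute values of their kernels. For $2^{-m-1}<r\le2^{-m}$, the increment from the center of a bump to its edge shows that $\int F(r,G)^\alpha\pi(dG)\ge c\psi(m)^{-\alpha}$. Thus $\|F\|_\alpha=\infty$. Applying \eqref{rev} to finite subfamilies shows that the family is almost surely unbounded, which is the claim.
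\end{proof}

\section{Proofs from Section \ref{s3}}\label{s6}

\subsection{Proof of Theorem \ref{ineq}}
Write $Y=(Y(t))_{t\in T}$ and use the representation \eqref{series}.

\begin{lemma}\label{shift}
For every $y\in\R^T$ and $x>0$,
\[
\P(|Y+y|_\infty\le x)\le\P(|Y|_\infty\le x)\;\P(|y|_\infty\le x+\sigma W).
\]
\end{lemma}

\begin{proof}
Given $\Pi$, the vector $Y$ is centered Gaussian with covariance $\Sigma=\sum_{z\in\Pi}zz^{\mathsf T}$. If $|y|_\infty\le x$, the claim follows from Anderson's inequality.

Otherwise, by symmetry, assume that $y_t=|y|_\infty=x+u$ for some $t$ and $u>0$. The event on the left then forces $Y(t)\le-u$, so we may assume $f_t\ne0$. For $s>0$, exponential tilting and Anderson's inequality give
\begin{align*}
\P(|Y+y|_\infty\le x\mid\Pi)&\le\E\big(e^{-s(Y(t)+u)}1_{\{|Y+y|_\infty\le x\}}\mid\Pi\big)\\
&=e^{-su+s^2\Sigma_{tt}/2}\,\P(|Y-s\Sigma_{\cdot t}+y|_\infty\le x\mid\Pi)\\
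&\le e^{-su+s^2\Sigma_{tt}/2}\,\P(|Y|_\infty\le x\mid\Pi).
\end{align*}
Choose $s=u/\Sigma_{tt}$. The first factor becomes $e^{-u^2/(2\Sigma_{tt})}$, which increases when a point is added to $\Pi$. The second factor decreases, by Anderson's inequality.

By Harris--FKG, the expectation of the product is at most the product of the expectations. Since $\Sigma_{tt}$ is distributed as $\|f_t\|_\alpha^2V$, the first factor has expectation at most $\P(\sigma W\ge u)$.
\end{proof}

\emph{Part (1).} Write $Y$ as a sum of $m$ independent copies of $m^{-1/\alpha}Y$. The $j$th partial sum is distributed as $(j/m)^{1/\alpha}Y$. Let $p_j$ be the probability that its norm is at most $x$. Condition on the next summand and apply Lemma \ref{shift} to the partial sum. With $W$ independent of $M$, this gives
\[
p_{j+1}\le p_j\Big(1-\P\big(m^{-1/\alpha}M>x+(j/m)^{1/\alpha}\sigma W\big)\Big),\qquad1\le j<m.
\]
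Multiplying these inequalities, and using that the inner probability decreases in $j$, we get
\[
-\log\P(M\le x)\ge\int_{1/m}^1m\,\P\big(M>m^{1/\alpha}(x+\tau^{1/\alpha}\sigma W)\big)\,d\tau .
\]
Let $m\to\infty$. Fatou's lemma and \eqref{tail} give the first inequality in \eqref{rev}. For the second, restrict to the event $\{W\le1\}$, which has positive probability, and use $(x+\tau^{1/\alpha}\sigma)^\alpha\le2^\alpha(x^\alpha+\tau\sigma^\alpha)$.

\emph{The decomposition and \eqref{sid}.} For each $t$, let $Y'(t)$ be the series \eqref{series} with the $k$ points of largest $|z_t|$ omitted. It is distributed as $\|f_t\|_\alpha R_k$. The omitted terms have total absolute value at most $A_k$, where $A_0=0$. Hence
\[
M\le A_k+\rho_k,\qquad\rho_k=\max_t|Y'(t)|.
\]
The law of $A_k$ follows from \eqref{levy}, and the tail bound for $\rho_k$ is a union bound.

Given $\Pi$, the event $\{A_k\le v\}$ is a decreasing limit of symmetric convex sets, each depending on finitely many $g_z$. Applying the Khatri--\v Sid\'ak inequality $N$ times and passing to the limit gives
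\[
\P(M\le v+u\mid\Pi)\ge\P(A_k\le v\mid\Pi)\prod_{t\in T}\P(|Y'(t)|\le u\mid\Pi).
\]
The first factor decreases in $\Pi$. So do the others, because the conditional variance of $Y'(t)$ is $\inf_{|I|\le k}\sum_{z\in\Pi\setminus I}z_t^2$, which increases in $\Pi$. Harris--FKG now gives \eqref{sid}.

\emph{The estimates \eqref{trim} and \eqref{rho}.} Put $l=k+1$ and $V_k=\sum_{j\ge l}\Gamma_j^{-2/\alpha}$. For $\gamma>0$, the variable
\[
Z=\sum_{j:\,\Gamma_j>\gamma}(\gamma/\Gamma_j)^{2/\alpha}
\]
is a Poisson sum of terms in $[0,1]$, with mean $\alpha\gamma/(2-\alpha)$. Thus $\E e^{sZ}\le\exp((e^s-1)\E Z)$ for $s>0$, and so $\P(Z>l)\le(e\,\E Z/l)^l$. Also $\P(\Gamma_l\le\gamma)\le(e\gamma/l)^l$.

If $\Gamma_l>\gamma$ and $Z\le l$, then $V_k\le l\gamma^{-2/\alpha}$. Choosing $\gamma=(l/w^2)^{\alpha/2}$ gives
\[
\P(V_k>w^2)\le(Kl^{\alpha/2-1}w^{-\alpha})^l .
\]
Now $R_k$ is distributed as $c_\alpha g\sqrt{V_k}$, with $g$ independent of $V_k$. Since $\E|g|^{\alpha l}\le(Kl)^{\alpha l/2}$, conditioning on $g$ proves \eqref{trim}.

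Finally, $\min(1,a^l)\le a$ for $a\ge0$. Hence
\[
\P(\rho_k>u)\le KN^{1/l}l^{\alpha-1}(\sigma/u)^\alpha,
\]
and integrating this bound gives \eqref{rho}. \qed

\subsection{Proof of Theorem \ref{main}}
Put $D_n=(b_n/\sigma)^\alpha\ge1$.

\emph{Part (1).} By \eqref{rev}, $\P(M_n\le b_n)\le(1+1/D_n)^{-cD_n}\le2^{-c}$, which gives the lower bound. The stated $k$ satisfies $n^{d/(k+1)}\le2D_n$. By \eqref{ui} and \eqref{rho}, both $\|A_k\|_\beta$ and $\|\rho_k\|_\beta$ are then at most $Kb_nL_k$.

\emph{Part (2), lower bound.} The hypothesis implies $D_n\to\infty$. Let $\xi_n=M_n/(\Ca b_n)$. The first inequality in \eqref{rev} gives
\[
\limsup_{n\to\infty}\P(\xi_n\le y)\le e^{-y^{-\alpha}}=\P(S_1\le y),\qquad y>0.
\]
For $\beta>0$, Fatou's lemma finishes the argument.

For $\beta=-p<0$, write $\E\xi_n^{-p}=\int_0^\infty py^{-p-1}\P(\xi_n\le y)\,dy$. With $c$ as in \eqref{rev}, fix $D>p/(c\alpha)$. As soon as $D_n\ge D$, the second inequality in \eqref{rev} gives
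\[
\P(\xi_n\le y)\le\Big(1+\frac{y^{-\alpha}}{C_\alpha D_n}\Big)^{-cD_n}\le\Big(1+\frac{y^{-\alpha}}{C_\alpha D}\Big)^{-cD}.
\]
The last function is integrable against $y^{-p-1}dy$. By the reverse Fatou lemma, $\limsup\E\xi_n^{-p}\le\E S_1^{-p}$, as required.

\emph{Part (2), upper bound.} Take $k=k_n$. Let $\bar A$ and $\bar\rho$ be $A_k$ and $\rho_k$ divided by $\Ca b_nL_k$. By \eqref{rho} and the hypothesis, $\bar\rho\to0$ in $L^\gamma$ for every $\gamma\in(0,\alpha)$. By \eqref{ui}, $\E\bar A^\beta\asymp1$. For $\beta>0$ the claim follows from Minkowski's inequality or from the subadditivity of $x^\beta$.

For $\beta<0$, \eqref{ui} shows that $\bar A^\beta$ is bounded in $L^2$ and that $\bar\rho/\bar A\to0$ in probability. The Cauchy--Schwarz inequality then gives
\[
\E(\bar A+\bar\rho)^\beta=\E\big[\bar A^\beta(1+\bar\rho/\bar A)^\beta\big]=\E\bar A^\beta-o(1).
\]
Since $M_n\le A_k+\rho_k$, raising to the power $1/\beta$ completes the proof. \qed

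\subsection{Proof of Theorem \ref{dich}}
\emph{Part (1).} By \eqref{rev},
\[
-\log\P(M_n\le x)\ge C_\alpha b_n^\alpha x^{-\alpha}\,\E(1+\sigma W/x)^{-\alpha},
\]
and the expectation tends to $1$ as $x/\sigma\to\infty$. For the upper bound, use \eqref{sid} with $k=1$, $v=(1+\epsilon)^{-1/\alpha}x$ and $u=x-v$. Then apply \eqref{trim} and the inequality $-\log(1-q)\le2q$, valid for $0\le q\le1/2$.

\emph{Part (2).} If $\tilde c>0$, then $b_n^\alpha\asymp n^d$, and the lower bound is \eqref{rev}. The upper bound is \eqref{sid} with $k=0$ and $v=0$, because $-\log\P(\sigma|R_0|\le x)\le K\log(1+x^{-\alpha})$.

If $\tilde c=0$, use \eqref{sid} and $S_k\le kS_1$ to get
\[
-\log\P(M_n\le x)\le C_\alpha(2kb_n/x)^\alpha-n^d\log\P(\sigma|R_k|\le x/2).
\]
Divide by $n^d$, let $n\to\infty$, and then let $k\to\infty$.

\emph{Part (3).} Put $\lambda=C_\alpha\tilde c^{\,\alpha}$. If $0<a<\lambda$ and $r>1$, part (1) shows that the probabilities $\P(M_n^\alpha\le an^d/\log\log n)$ are summable along $n=\lfloor r^j\rfloor$. Apply the Borel--Cantelli lemma and the monotonicity of $M_n$, and let $r\downarrow1$ and $a\uparrow\lambda$. This shows that the lower limit is at least $\lambda^{1/\alpha}$.

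For the converse, fix $a>\lambda$. For $j\ge2$ put
\[
n_j=2^j,\qquad u_j^\alpha=an_j^d/\log j,\qquad F_j=\Big\{y:\max_{t\in Q_{n_j}}|y_t|>u_j\Big\}.
\]
Let $\Omega_j$ be the event that no jump lies in $F_j$. Apply Theorem \ref{ineq}(3) on $Q_{n_j}$ with $k=1$. For each $\delta>0$, the probabilities
\[
\P(\rho_1>\delta u_j)\le Kn_j^du_j^{-2\alpha}
\]
are summable. On $\Omega_j$ we have $A_1\le u_j$. So it suffices to show that, almost surely, infinitely many $\Omega_j$ occur.

By \eqref{levy}, $\nu(F_j)=(\lambda/a+o(1))\log j$. Therefore, for some $\gamma>0$,
\begin{equation}\label{div}
P_J:=\sum_{j\le J}\P(\Omega_j)\ge cJ^\gamma .
\end{equation}
To control the dependence between the $\Omega_j$, define
\begin{align*}
F_j'&=F_j\cap\Big\{\sum_{t\in[-n_j,n_j)^d}|y_t|^\alpha\le u_j^\alpha\log^2j\Big\},\\
G_j&=\Big\{\max_{t\in Q_{2n_j}}|y_t|>u_j,\ \sum_{t\in Q_{n_j}}|y_t|^\alpha\le u_j^\alpha\log^2j\Big\}.
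\end{align*}
Formula \eqref{levy} gives $\nu(F_j\setminus F_j')\le K/\log j$ and $\nu(G_j)\le K\log j$.

The L\'evy measure is translation invariant, and the translate of $F_j'$ by any $w\in Q_{n_j}$ lies in $G_j$. For $i<j$, averaging over $w\in n_i\Z^d\cap Q_{n_j}$ therefore gives
\[
\nu(F_i\cap F_j')\le\Big(\frac{n_i}{n_j}\Big)^d\int_{G_j}\#\{t\in Q_{n_j}:|y_t|>u_i\}\,\nu(dy).
\]
Since the $n_i$ grow geometrically,
\[
\sum_{i<j}n_i^d1_{\{|y_t|>u_i\}}\le K|y_t|^\alpha\log j.
\]
Consequently,
\begin{equation}\label{overlap}
\sum_{i<j}\nu(F_i\cap F_j')\le K\,\frac{\log j}{n_j^d}\,(u_j^\alpha\log^2j)\,\nu(G_j)\le K\log^3j .
\end{equation}

For $i<j$,
\[
\P(\Omega_i\cap\Omega_j)\le e^{-\nu(F_i\cup F_j')}=\P(\Omega_i)\P(\Omega_j)\exp\big(\nu(F_j\setminus F_j')+\nu(F_i\cap F_j')\big).
\]
Fix $\eta>0$. By \eqref{overlap}, for large $j$ the last exponent is at most $\eta$, except for at most $K_\eta\log^3j$ indices $i<j$. For those indices use the bound $\P(\Omega_j)$. This yields
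\[
\sum_{i,j\le J}\P(\Omega_i\cap\Omega_j)\le e^\eta P_J^2+K_\eta P_J\log^3J .
\]
Since $P_J\to\infty$, the inequality of Kochen and Stone (1964) applies. Together with \eqref{div}, it gives
\[
\P(\Omega_j\text{ infinitely often})\ge\limsup_{J\to\infty}\frac{P_J^2}{\sum_{i,j\le J}\P(\Omega_i\cap\Omega_j)}\ge e^{-\eta}.
\]
Let $\eta\downarrow0$, and then $a\downarrow\lambda$. \qed

\end{document}
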